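# Inner Actions, Reflection Equation, and Equivariant Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every action of a quantized Kac–Moody algebra $U_q(\mathfrak g)$, $q$ not a root of unity, on a simple algebra is outer, parabolic, or Hamiltonian. In the parabolic case the algebra receives the big cell of a quantum flag variety. In the Hamiltonian case, for $\dim\mathfrak g<\infty$, it carries a canonical solution of a twisted reflection equation. We deduce that an equivariant quantization of any $G$-variety has a quantum moment map, unless the variety fibers rationally over a flag variety. For $\mathfrak g$ of affine or indefinite type, all actions on quantized varieties are Hamiltonian.

## 1. Introduction.

Let $\mathfrak g$ be a simple Lie algebra and $G$ its group. Donin and Mudrov [DM] realized the reflection equation (RE) algebra as a twist of the FRT algebra and used it to quantize $G$ and certain matrix spaces equivariantly. Here we address the converse question: which algebras with $U_q(\mathfrak g)$-symmetry arise from the reflection equation? We impose no homogeneity, growth or local finiteness conditions, and we allow $\mathfrak g$ to be a Kac–Moody algebra. Our answers are birational, so the algebras we consider are simple, like the quotient ring of a prime Noetherian algebra.

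Our first result (Theorem 4.1) is a trichotomy. The Chevalley generators act by skew derivations, and the inner ones among them determine an isometry $\tau$ between two parts of the Dynkin diagram. There are three possibilities.

* **Outer type.** No generator is inner.
* **Parabolic type.** The algebra receives the quantized big cell of a flag variety $G/P$, $P\ne G$.
* **Hamiltonian type.** All generators are inner and $\tau$ is an automorphism of the whole diagram.

Our second result (Theorem 4.4) says that for $\dim\mathfrak g<\infty$ a Hamiltonian action comes from the $\tau$-twisted RE algebra. We construct the solution of the reflection equation explicitly. We also show that an outer action on a domain forces every nonzero ideal to contain a nonzero invariant one (Theorem 4.5). This excludes the outer type for all quantum homogeneous spaces that are domains and are not simple rings.

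Our third result (Theorem 5.4) concerns formal quantizations of an arbitrary irreducible variety $X$, for which the outer type never occurs. If $\dim\mathfrak g<\infty$ and $X$ has no rational $G$-map to a proper flag variety, then every equivariant quantization of $X$ has a quantum moment map from a twisted RE algebra. If $\dim\mathfrak g=\infty$, every action is Hamiltonian.

We leave one question open. For numerical $q$, we do not know whether a locally finite action on a domain of finite Gelfand–Kirillov dimension can be outer.

The classical model for these results is Drinfeld's correspondence between Poisson homogeneous spaces and Lagrangian subalgebras [Dr], together with the description of the latter by generalized Belavin–Drinfeld triples [Ka, EL]. Lagrangian subalgebras are also attached to points of inhomogeneous spaces [Lu, LM], and this suggested Lemma 5.1. On the quantum side, the closest work is that of Fiore, Steinacker and Wess [FSW]. They assume that a Borel subalgebra is realized inside a module algebra, as happens in several examples, and derive consequences. Berenstein and Schmidt [BS] study module algebras which are assumed to contain the big cell. Universal and twisted K-matrices appear in [DKM, BK, DCM], and quantum moment maps are treated in [S]. The distinction between inner and outer derivations is Kharchenko's [Kh]. The minimal-element arguments of Section 4.3 are modeled on the theory of $q$-skew polynomial rings [GL].

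Section 2 fixes conventions. In Section 3 we attach the isometry $\tau$ to an action. The three types are studied in Section 4, and Section 5 treats deformation quantization.

## 2. Quantum groups.

### 2.1. Definitions and conventions.

Let $k$ be a field of characteristic zero and $q\in k^\times$ not a root of unity. Let $(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix and $\mathfrak g$ its derived Kac–Moody algebra. The root lattice $\Lambda$ carries the form $(\alpha_i,\alpha_j)=d_ia_{ij}$, with $d_i$ positive integers. Put
$$q_i=q^{d_i},\qquad q_{ij}=q^{(\alpha_i,\alpha_j)},\qquad c_i=q_i-q_i^{-1}.$$

The algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, with the conventions of [J]. We use $e_i=c_iE_i$ and $f_i=c_iF_iK_i$, for which
$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta f_i=f_i\otimes 1+K_i\otimes f_i,$$
$$K_ie_j=q_{ij}e_jK_i,\qquad K_if_j=q_{ij}^{-1}f_jK_i,\qquad e_if_j-q_{ij}^{-1}f_je_i=\delta_{ij}c_i(K_i^2-1).\tag{2.1}$$
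The remaining relations are $P_{ij}(e)=P_{ij}(f)=0$ for $i\neq j$, where
$$P_{ij}(\xi)=\sum_{r=0}^m(-1)^r\begin{bmatrix}m\\ r\end{bmatrix}_{q_i}\xi_i^{m-r}\xi_j\xi_i^r,\qquad m=1-a_{ij}.$$
Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. The map $e_i\mapsto f_i$, $f_i\mapsto q_i^{-2}e_i$, $K_i\mapsto K_i$ is a Hopf isomorphism $U_{q^{-1}}(\mathfrak g)\to U_q(\mathfrak g)$. Hence every statement about the $e_i$ has a *mirror* statement about the $f_i$.

A vector $b$ has *weight* $\gamma$ if $K_ib=q^{(\alpha_i,\gamma)}b$ for all $i$. For an automorphism $\sigma$ of an algebra, put
$$\mathrm{ad}_\sigma(x)\,b=xb-\sigma(b)x .$$
A $\sigma$-derivation is a linear map with $\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. It is *inner* if it equals some $\mathrm{ad}_\sigma(x)$. An element $u$ *implements* $\sigma$ if $\mathrm{ad}_\sigma(u)=0$. In a $U$-module algebra, both $e_i$ and $f_i$ act as $K_i$-derivations.

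### 2.2. The big cell.

Lusztig's derivations of $U^+$ are given by $\partial_je_l=\partial_j'e_l=\delta_{jl}$ and
$$\partial_j(pp')=\partial_j(p)p'+K_j(p)\partial_j(p'),\qquad \partial'_j(pp')=\partial'_j(p)K_j(p')+p\,\partial'_j(p'),$$
where $K_j$ acts by conjugation. The same rules define $\partial_j,\partial_j'$ on $U^-$. If $\dim\mathfrak g<\infty$ or $q$ is transcendental, the $\partial_j$ have no common kernel in positive degree [J, L].

The formulas
$$e_i\triangleright p=\mathrm{ad}_{K_i}(e_i)\,p,\qquad f_j\triangleright p=c_jq_j^2\,\partial_jp$$
make $U^+$ a $U$-module algebra, the quantized big cell of $G/B$ (cf. [BS]). For $\emptyset\ne J\subset I$, let $\mathcal N_J\subset U^+$ be the smallest subalgebra that contains $e_l$ for $l\in J$ and is stable under all $e_i\triangleright$. It is the quantized big cell of $G/P_J$, where the Levi factor of $P_J$ has simple roots $I\setminus J$.

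### 2.3. The R-matrix and the twisted RE algebra.

Let $\dim\mathfrak g<\infty$, and let $(V,\rho)$ be a finite dimensional module of type 1, with weight projectors $p_\lambda$. We omit $\rho$ in the first tensor factor.

The universal R-matrix is $\mathcal R=\kappa\Theta^{-1}$. Here $\kappa$ is the Cartan factor and $\Theta=\sum_\nu\Theta_\nu$ is the quasi-R-matrix [J, Ch. 7]. Put $\Psi=\kappa\Theta_{21}^{-1}\kappa^{-1}$. Then
$$\Theta=1-\sum_iF_i\otimes e_i+\dots\in\mathrm{End}(V)\otimes U^+,\qquad \Psi=1+\sum_iK_i^{-1}E_i\otimes f_i+\dots\in\mathrm{End}(V)\otimes U^-.$$
Both are unipotent and have total weight zero. The relation $\mathcal R\Delta=\Delta^{op}\mathcal R$ reads
$$\Theta^{-1}\Delta(e_i)\Theta=e_i\otimes1+K_i^{-1}\otimes e_i,\qquad \Theta^{-1}\Delta(f_j)\Theta=K_j\otimes f_j+f_j\otimes K_j^2,\tag{2.2}$$
$$\Psi^{-1}\Delta(f_j)\Psi=f_j\otimes1+K_j^{-1}\otimes f_j,\qquad \Psi^{-1}\Delta(e_i)\Psi=K_i\otimes e_i+e_i\otimes K_i^2.\tag{2.3}$$
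For arbitrary $\mathfrak g$ and transcendental $q$, the series $\Theta$ acts on integrable highest weight modules as a formal sum over $\nu$, and (2.2) remains true [L, Ch. 4].

If the weights of $V$ lie in $\Lambda$, then $\kappa=\sum p_\lambda\otimes K_\lambda$. The matrices $L^-=\mathcal R^{-1}=\Theta\kappa^{-1}$ and $L^+=\mathcal R_{21}=\Psi\kappa$ then belong to $\mathrm{End}(V)\otimes U$, and
$$(\mathrm{id}\otimes\Delta)L^\pm=L^\pm_{12}L^\pm_{13}.\tag{2.4}$$

Let $\tau$ be a diagram automorphism, and let $V^\tau$ be $V$ with the action $\rho\tau$. Put $R=(\rho\otimes\rho)\mathcal R$ and $R^\tau=(\rho\tau\otimes\rho)\mathcal R$. The *twisted RE algebra* is generated by the entries of a matrix $\mathcal K$, subject to
$$R_{21}\,\mathcal K_1\,R^\tau\,\mathcal K_2=\mathcal K_2\,R^\tau_{21}\,\mathcal K_1\,R.\tag{2.5}$$
The action of $U$ on it is determined by
$$\rho(g_{(1)})\,(g_{(2)}\triangleright\mathcal K)=\mathcal K\,\rho\tau(g),\qquad g\in U.\tag{2.6}$$
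For $\tau=\mathrm{id}$ this is the module algebra $\mathcal L_R$ of [DM].

## 3. Inner generators.

Throughout Sections 3 and 4, $Q$ is a $U$-module algebra which is simple as a ring.

### 3.1. Inner skew derivations.

Let $u\ne0$ implement an automorphism $\sigma$. Then $uQ=Qu$ is an ideal, so $u$ is invertible. Also $u^2=\sigma(u)u$. Hence
$$\sigma(u)=u.\tag{3.1}$$
Let $I^+$ be the set of $i$ for which $e_i$ is inner, and $I^-$ the set of $i$ for which $f_i$ is inner.

**Lemma 3.1.** *For $i\in I^+$ there is a unique $x_i\in Q$ with $e_i=\mathrm{ad}_{K_i}(x_i)$ and $K_ix_i=q_i^2x_i$. It has weight $\alpha_i$. Likewise, for $j\in I^-$ there is a unique $y_j$ of weight $-\alpha_j$ with $f_j=\mathrm{ad}_{K_j}(y_j)$.*

*Proof.* Let $e_i=\mathrm{ad}_{K_i}(x)$. The element $n=K_ix-q_i^2x$ implements $K_i$, so it is fixed by $K_i$. Thus $x_i=x+n/(q_i^2-1)$ has the two properties. Uniqueness follows from (3.1). The element $q_{il}^{-1}K_lx_i$ has the same two properties, so it equals $x_i$. ∎

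**Lemma 3.2.** *(a) If $K_l$ moves a central element, then $l\in I^+\cap I^-$.*

*(b) Let $u\neq0$ have weight $\gamma$ and implement $K_\mu$. Then $l\in I^+$ if $(\alpha_l,\gamma+\mu)\neq0$, and $l\in I^-$ if $(\alpha_l,\gamma-\mu)\ne0$.*

*Proof.* Let $\delta$ be $e_l$ or $f_l$, of weight $\beta=\pm\alpha_l$. For central $z$, applying $\delta$ to $zb=bz$ gives
$$(z-K_lz)\,\delta=\mathrm{ad}_{K_l}(\delta z).$$
Applying $\delta$ to $ub=K_\mu(b)u$ gives
$$\bigl(q^{-(\mu,\beta)}-q^{(\alpha_l,\gamma)}\bigr)\,\delta=\mathrm{ad}_{K_l}\bigl(u^{-1}\delta(u)\bigr).\qquad∎$$

### 3.2. The Belavin–Drinfeld triple of an action.

Define $u_{ij}\in Q$ by
$$f_j\triangleright x_i=c_iq_{ij}(\delta_{ij}-u_{ij})\quad (i\in I^+),\qquad e_i\triangleright y_j=c_i(u_{ij}-\delta_{ij})\quad(j\in I^-).\tag{3.2}$$
When both definitions apply they agree, since each says that
$$x_iy_j-q_{ij}^{-1}y_jx_i=c_i(u_{ij}-\delta_{ij}).\tag{3.3}$$

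**Lemma 3.3.** *The element $u_{ij}$ has weight $\alpha_i-\alpha_j$ and implements $K_iK_j$.*

*Proof.* For $j\in I^-$, apply $e_i$ to $f_j\triangleright b=y_jb-K_j(b)y_j$. For $i\in I^+$, apply $f_j$ to $e_i\triangleright b=x_ib-K_i(b)x_i$. In either case we obtain the identity of operators on $Q$
$$e_if_j-q_{ij}^{-1}f_je_i=c_i\,\mathrm{ad}_{K_iK_j}(u_{ij}-\delta_{ij}).\tag{3.4}$$
By (2.1), the left side equals $c_i\,\mathrm{ad}_{K_iK_j}(-\delta_{ij})$. ∎

**Proposition 3.4.** *The pairs $(i,j)$ with $u_{ij}\ne0$ form the graph of an isometric bijection $\tau\colon S\to S'$ between subsets of $I$. The set $I^+$ contains $S$ and all neighbors of $S$. The set $I^-$ contains $S'$ and all neighbors of $S'$.*

*Proof.* For $u=u_{ij}$ we have $\gamma+\mu=2\alpha_i$ and $\gamma-\mu=-2\alpha_j$ in Lemma 3.2(b). This proves the last two assertions.

Let $u_{ij}$ and $u_{lm}$ be nonzero. By Lemma 3.3,
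$$u_{ij}u_{lm}=q^{(\alpha_i+\alpha_j,\,\alpha_l-\alpha_m)}u_{lm}u_{ij},$$
and the same holds with the two pairs exchanged. The two exponents must add up to zero, and their sum is $2(\alpha_i,\alpha_l)-2(\alpha_j,\alpha_m)$. So $(\alpha_i,\alpha_l)=(\alpha_j,\alpha_m)$. The product of two simple roots is positive exactly when they coincide. Therefore $i=l$ if and only if $j=m$. ∎

We write $u_i=u_{i,\tau i}$ for $i\in S$.

### 3.3. Serre relations.

**Lemma 3.5.** *Let $Q'\supset Q$ be an algebra to which the $K_i$ extend as commuting automorphisms. Suppose $\xi_i\in Q'$ has weight $\alpha_i$, and $\mathrm{ad}_{K_i}(\xi_i)$ restricts to $e_i$ on $Q$, for each $i\in I$. If $P_{ij}(\xi)\in Q$, then $P_{ij}(\xi)=0$.*

*Proof.* Let $\tilde U$ be the Hopf algebra generated by the $K_i^{\pm1}$ and $e_i$, without the Serre relations. The $\xi_i$ define a homomorphism $\tilde U\to Q'\rtimes\Lambda$. The resulting adjoint action restricts to the given action on $Q$.

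In $\tilde U$ one has $\Delta P_{ij}=P_{ij}\otimes1+K_\gamma\otimes P_{ij}$, where $\gamma=m\alpha_i+\alpha_j$ and $m=1-a_{ij}$. So $P_{ij}$ acts on $Q$ as $\mathrm{ad}_{K_\gamma}(P_{ij}(\xi))$. It also acts as zero. Thus $P_{ij}(\xi)$ implements $K_\gamma$ and has weight $\gamma$. Since $(\gamma,\gamma)=2md_i+2d_j>0$, it vanishes by (3.1). ∎

**Corollary 3.6.** *If $I^+=I^-=I$, then $P_{ij}(x)=P_{ij}(y)=0$.*

*Conversely, let $K_i$ be commuting automorphisms of an algebra, and let $x_i,y_i$ be elements of weights $\alpha_i,-\alpha_i$ satisfying the Serre relations. Suppose the $u_{ij}$ defined by (3.3) implement $K_iK_j$. Then $e_i=\mathrm{ad}_{K_i}(x_i)$, $f_i=\mathrm{ad}_{K_i}(y_i)$ define a $U$-module algebra structure.*

*Proof.* The first claim is Lemma 3.5 and its mirror. For the second, $P_{ij}(e)$ acts as $\mathrm{ad}_{K_\gamma}(P_{ij}(x))=0$, and similarly for $f$. Formula (3.4) gives the cross relation. ∎

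## 4. The three types of actions.

### 4.1. Trichotomy.

**Theorem 4.1.** *Let $Q$ be a $U$-module algebra which is simple as a ring. Exactly one of the following holds.*

**(O)** *$I^+=I^-=\emptyset$. In this case $U$ acts trivially on the center of $Q$.*

**(P)** *One of the sets $I^+\setminus S$, $I^-\setminus S'$ is nonempty. If $J=I^+\setminus S\neq\emptyset$, then $e_l\mapsto x_l$, $l\in J$, extends to a homomorphism of $U$-module algebras $\mathcal N_J\to Q$. It is injective if $\dim\mathfrak g<\infty$ or $q$ is transcendental. The mirror statement holds for $I^-\setminus S'$.*

**(H)** *$S=S'=I$, so $\tau$ is a diagram automorphism. The action is inner as in Corollary 3.6, with*
$$x_iy_j-q_{ij}^{-1}y_jx_i=c_i(\delta_{\tau i,j}\,u_i-\delta_{ij})$$
*and all $u_i$ invertible. If $\tau=\mathrm{id}$, then $e_i\mapsto x_i$, $f_i\mapsto y_i$, $K_i^2\mapsto u_i$ defines a homomorphism to $Q$ from the subalgebra of $U$ generated by $e_i,f_i,K_i^{\pm2}$.*

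*Proof.* Suppose $I^+=S$ and $I^-=S'$. By Proposition 3.4, $S$ contains its neighbors. The diagram is connected, so $S=\emptyset$ or $S=I$. Hence one of the three cases occurs, and they clearly exclude each other.

The assertions in (H) were proved in Section 3. In case (O), the $K_i$ fix the center by Lemma 3.2(a). For central $z$, the elements $e_i\triangleright z$ and $f_i\triangleright z$ then implement $K_i$ and have weights $\pm\alpha_i$. They vanish by (3.1).

Now let $J=I^+\setminus S\neq\emptyset$. In the smash product $Q'=Q\#U$, put $\xi_l=x_l$ for $l\in J$ and $\xi_i=e_i$ for $i\notin J$. We check that $P_{ij}(\xi)\in Q$.

* If $i,j\notin J$, then $P_{ij}(\xi)=0$.
* If $j\in J$, then $P_{ij}(\xi)=(\mathrm{ad}_{K_i}\xi_i)^m x_j\in Q$.
* If $i\in J$ and $j\notin J$, then $e_jx_i^r\equiv q_i^{r(1-m)}x_i^re_j$ modulo $Q$. So $P_{ij}(\xi)\in Q$ by the identity $\sum_r(-1)^r\left[{m\atop r}\right]_{q_i}q_i^{r(1-m)}=0$.

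By Lemma 3.5 there is a homomorphism $\varphi\colon U^+\to Q'$ with $\varphi(e_i)=\xi_i$. The elements that $\varphi$ sends into $Q$ form a subalgebra. It contains $e_l$ for $l\in J$ and is stable under the $e_i\triangleright$. So $\varphi(\mathcal N_J)\subset Q$, and on $\mathcal N_J$ the map $\varphi$ commutes with all $K_i$ and $e_i$.

Consider the span of the homogeneous $p\in\mathcal N_J$ such that $f_j\triangleright p\in\mathcal N_J$ and $\varphi(f_j\triangleright p)=f_j\triangleright\varphi(p)$ for all $j$. It is a subalgebra, by the Leibniz rule. It is stable under the $e_i$, by (2.1). It contains $e_l$ for $l\in J$, by (3.2), since $u_{lj}=0$. So it is all of $\mathcal N_J$.

Finally, the kernel of $\varphi|_{\mathcal N_J}$ is stable under the $\partial_j$. Under the stated hypotheses, a suitable word in the $\partial_j$ sends any nonzero element to a nonzero scalar. So the kernel is zero. ∎

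**Example 4.2.** Let $\dim\mathfrak g<\infty$. The adjoint action on $\mathrm{Frac}\,U$ is of type (H), and $\mathrm{Frac}\,U^+$ is of type (P).

For a nontrivial simple module $V$, the algebra $\bigcup_n\mathrm{End}(V^{\otimes n})$ with the adjoint action is of type (O). Indeed, an element $x\in\mathrm{End}(V^{\otimes n})$ commutes with every $b=1^{\otimes n}\otimes b_0$. If $b_0$ has weight zero, then $\mathrm{ad}_{K_i}(x)\,b=0$. But $e_i\triangleright b$ and $f_i\triangleright b$ are nonzero for suitable $b_0$.

### 4.2. Hamiltonian actions and the reflection equation.

Assume $I^+=I^-=I$. Substituting $x$ for $e$ in $\Theta$, and $y$ for $f$ in $\Psi$, we get matrices over $Q$. We denote them by the same letters. Put
$$X_i=e_i\otimes1+K_i\otimes x_i,\qquad Y_j=f_j\otimes1+K_j\otimes y_j .$$
The diagonal action of $U$ on $V\otimes Q$ is then given by
$$e_i\triangleright w=X_iw-K_i(w)x_i,\qquad f_j\triangleright w=Y_jw-K_j(w)y_j.\tag{4.1}$$

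**Lemma 4.3.** *The following identities hold:*
$$\Theta^{-1}X_i\Theta=e_i\otimes1+K_i^{-1}\otimes x_i,\qquad \Theta^{-1}Y_j\Theta=K_j\otimes y_j+\sum_ic_iF_iK_j\otimes u_{ij},\tag{4.2}$$
$$\Psi^{-1}Y_j\Psi=f_j\otimes1+K_j^{-1}\otimes y_j,\qquad\Psi^{-1}X_i\Psi=K_i\otimes x_i+\sum_jc_iK_iK_j^{-1}E_j\otimes u_{ij}.\tag{4.3}$$

*Proof.* The first identity in each line is the image of the first identity in (2.2) or (2.3).

By (3.2), Lemma 3.3 and the Leibniz rule, for $p\in U^+$,
$$\mathrm{ad}_{K_j}(y_j)\,p(x)=c_jq_j^2\,(\partial_jp)(x)-\sum_ic_iq_{ij}\,K_j\bigl((\partial_i'p)(x)\bigr)\,u_{ij}.\tag{4.4}$$
Since $\Theta$ has total weight zero, $(K_j\otimes1)\,(\mathrm{id}\otimes K_j)(\Theta)=\Theta(K_j\otimes1)$. Therefore
$$Y_j\Theta-\Theta(K_j\otimes y_j)=(f_j\otimes1)\Theta+(K_j\otimes1)\,\bigl(\mathrm{id}\otimes\mathrm{ad}_{K_j}y_j\bigr)(\Theta).\tag{4.5}$$

These two formulas hold in $U$ itself, with $x=e$, $y=f$ and $u_{ij}=\delta_{ij}K_i^2$. Compare (4.5) in $U$ with (2.2), and separate the terms in $U^+$ from those in $U^+K_j^2$. This gives
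$$(\mathrm{id}\otimes\partial_j)\Theta=-(F_j\otimes1)\Theta,\qquad(\mathrm{id}\otimes\partial_j')\Theta=-\Theta(F_j\otimes1).$$
Now insert these into (4.4) and (4.5) over $Q$. The term with $\partial_j$ cancels $(f_j\otimes 1)\Theta$. The remaining terms give $\Theta\sum_ic_iF_iK_j\otimes u_{ij}$, which proves (4.2).

The computation for $\Psi$ is the same. For $p\in U^-$ one has
$$\mathrm{ad}_{K_i}(x_i)\,p(y)=-c_i(\partial_ip)(y)+\sum_jc_iK_i\bigl((\partial'_jp)(y)\bigr)u_{ij},$$
and (2.3) gives
$$(\mathrm{id}\otimes\partial_i)\Psi=(K_i^{-1}E_i\otimes1)\Psi,\qquad(\mathrm{id}\otimes\partial'_j)\Psi=\Psi(K_j^{-1}E_j\otimes1).\qquad∎$$

Now let the action be of type (H). There are unique units $u_\lambda$, $\lambda\in\Lambda$, with
$$u_{\alpha_i}=q^{(\tau\alpha_i,\,\alpha_i-\tau\alpha_i)}u_i,\qquad u_{\lambda+\mu}=q^{(\tau\mu,\,\lambda-\tau\lambda)}u_\lambda u_\mu .$$
Indeed, the second formula defines a twisted group algebra of $\Lambda$ with commutation factor $q^{(\tau\lambda,\mu)-(\lambda,\tau\mu)}$. By Lemma 3.3, the $u_i$ commute up to exactly this factor.

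The element $u_\lambda$ has weight $\lambda-\tau\lambda$ and implements $K_{\lambda+\tau\lambda}$. We also have
$$u_{\lambda+\alpha_i}=q^{(\alpha_i-\tau\alpha_i,\,\tau\lambda+\tau\alpha_i)}u_iu_\lambda,\qquad u_\lambda=q^{(\tau\alpha_i,\,\lambda-\tau\lambda)}u_{\lambda-\alpha_i}u_i.\tag{4.6}$$

For $a\in Q$, let $L^\pm\triangleright a\in\mathrm{End}(V)\otimes Q$ be the result of applying the second tensor factor of $L^\pm$ to $a$. A superscript $\tau$ refers to the module $V^\tau$.

**Theorem 4.4.** *Let $\dim\mathfrak g<\infty$, let $Q$ be of type (H), and let $V$ be a finite dimensional module with weights in $\Lambda$. Put*
$$\mathcal K=\Psi\,\mathsf u\,(\Theta^\tau)^{-1}\in\mathrm{End}(V)\otimes Q,\qquad \mathsf u=\sum_\lambda p_{\tau\lambda}\otimes u_\lambda .$$
*Then $\mathcal K$ is invertible and satisfies (2.5) and (2.6). So it defines a homomorphism of $U$-module algebras from the twisted RE algebra to $Q$. This homomorphism is a quantum moment map, in the sense that*
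$$\mathcal K\,(L^{-,\tau}\triangleright a)=(L^+\triangleright a)\,\mathcal K\qquad\text{for all }a\in Q.\tag{4.7}$$

*Proof.* Invertibility is clear.

*Equivariance.* Condition (2.6) says that $\mathcal K\colon V^\tau\otimes Q\to V\otimes Q$ is $U$-linear. This map commutes with the $K_i$ and with right multiplication by $Q$. By (4.1), it suffices to show that it intertwines the $X_i$ and the $Y_j$. By Lemma 4.3, this amounts to the following two identities, where $j=\tau i$:
$$(K_i\otimes x_i+K_iK_j^{-1}e_j\otimes u_i)\,\mathsf u=\mathsf u\,(K_j^{-1}\otimes x_i+e_j\otimes1),$$
$$(K_j^{-1}\otimes y_j+f_j\otimes1)\,\mathsf u=\mathsf u\,(K_{\tau j}\otimes y_j+c_iF_jK_{\tau j}\otimes u_i).$$
Apply them to a vector in $V_{\tau\lambda}$. The terms with $x_i$ and $y_j$ agree because $u_\lambda$ implements $K_{\lambda+\tau\lambda}$. The other terms agree by (4.6).

*Moment map property.* The elements $x_i$ define a homomorphism $\iota$ from the Borel subalgebra of $U$ to $Q\rtimes\Lambda$. It satisfies $\iota(g)a=(g_{(1)}\triangleright a)\,\iota(g_{(2)})$. The $y_i$ do the same for the opposite Borel subalgebra. By (2.4), $L^\pm\triangleright a=\iota(L^\pm)\,a\,\iota(L^\pm)^{-1}$. Explicitly,
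$$L^{-,\tau}\triangleright a=\Theta^\tau\Bigl(\sum p_{\tau\lambda}\otimes K_{-\lambda}(a)\Bigr)(\Theta^\tau)^{-1},\qquad L^+\triangleright a=\Psi\Bigl(\sum p_{\tau\lambda}\otimes K_{\tau\lambda}(a)\Bigr)\Psi^{-1}.$$
Now (4.7) follows from $u_\lambda K_{-\lambda}(a)=K_{\tau\lambda}(a)u_\lambda$.

*Reflection equation.* In (2.6), take for $g$ the entries of $L^{-,\tau}$ and of $L^+$. Using (2.4) and $(\tau\otimes\tau)\mathcal R=\mathcal R$, we obtain
$$L_1^{-,\tau}\triangleright\mathcal K_2=R^\tau\mathcal K_2R^{-1},\qquad L_1^+\triangleright\mathcal K_2=R_{21}^{-1}\mathcal K_2R_{21}^\tau .$$
Taking for $a$ in (4.7) the entries of $\mathcal K_2$ gives (2.5). ∎

### 4.3. Outer actions.

Let $\dim\mathfrak g<\infty$. Let $A$ be a $U$-module algebra which is an Ore domain and a sum of finite dimensional modules of type 1. Automorphisms and skew derivations extend uniquely to fractions, so the action extends to $Q=\mathrm{Frac}\,A$.

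**Theorem 4.5.** *If $Q$ is of type (O), then every nonzero ideal $\mathfrak a\subset A$ contains a nonzero $U$-stable ideal.*

*Proof. Step 1: $\mathfrak a$ contains a nonzero graded ideal.* Choose $0\neq a=a_1+\dots+a_n\in\mathfrak a$ with the fewest weight components. For homogeneous $b$, the element $aba_1-a_1ba\in\mathfrak a$ has fewer components, so it is zero. Hence $a_jba_1=a_1ba_j$ for all $b$, and $a_1^{-1}a_j$ is central in $Q$. By Theorem 4.1 it has weight zero. So $n=1$, and $AaA$ is graded.

*Step 2: a nonzero graded ideal $\mathfrak a$ contains a nonzero graded ideal stable under $\delta=e_i$.* Put $\sigma=K_i$ and $B=A\cap\ker\delta$. The *degree* of $a\ne0$ is the largest $n$ with $\delta^na\neq0$. Degrees of homogeneous elements add under multiplication, because $q$-binomial coefficients do not vanish.

Choose a homogeneous $0\ne a\in\mathfrak a$ of least degree $n$. If $n=0$, then $AaA$ is the required ideal. We show that $n\geq1$ is impossible.

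Put $w=\delta^{n-1}a$ and $z=\delta w$, and let $\sigma z=sz$ with $s\in k$. For homogeneous $b\in B$, the element $abz-s^{-n}z\,\sigma^{-n}(b)\,a\in\mathfrak a$ is killed by $\delta^n$, so it is zero. Applying $\delta^{n-1}$ gives
$$wbz=s^{-1}z\,\sigma^{-1}(b)\,w .$$
Put $t=wz^{-1}$. Using the last identity, also for $b=1$, we find
$$tb=\sigma^{-1}(b)\,t\quad(b\in B),\qquad\delta t=1,\qquad\sigma t=q_i^{-2}t .$$
Thus for $x=(1-q_i^{-2})^{-1}t^{-1}$, the $\sigma$-derivation $\delta-\mathrm{ad}_\sigma(x)$ kills $B$ and $t$. Its kernel $Q_0$ is a division subring containing $B$ and $w$.

We prove $A\subset Q_0$ by induction on the degree. Let $a'$ be homogeneous of degree $m\geq1$, and put $z'=\delta^ma'$, $z''=\delta^m(w^m)$. The Ore condition gives $z'p=z''p'$ with $p,p'\in A$ nonzero and homogeneous. Applying the highest power of $\delta$ that does not kill this element, we get $z'b=z''b'$ with $b,b'\in B$ nonzero and homogeneous. Then $a'b-w^mb'$ is killed by $\delta^m$, so it lies in $Q_0$. Hence $a'\in Q_0$.

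So $Q_0=Q$ and $\delta$ is inner, a contradiction. The mirror argument applies to $f_i$.

*Step 3.* Let $(i_1,\dots,i_N)$ be a reduced word for the longest Weyl group element. The monomials $f_{i_1}^{m_1}\cdots f_{i_N}^{m_N}$ span $U^-$. Indeed, applied to a highest weight vector of a simple module, they span a subspace which is $U^+$-stable and contains the lowest weight vector. This subspace is the whole module, and the highest weight can be taken large. The same holds for $U^+$.

By Steps 1 and 2 there are nonzero graded ideals $\mathfrak a\supset\mathfrak a_1\supset\dots\supset\mathfrak a_N$ with $\mathfrak a_r$ stable under $e_{i_r}$. Then $\mathfrak b=U^+\mathfrak a_N$ is a nonzero graded ideal inside $\mathfrak a$. In the same way, $\mathfrak b$ contains a nonzero graded ideal $\mathfrak c$ with $U^-\mathfrak c\subset\mathfrak b$. The stable ideal $U\mathfrak c=U^+U^-\mathfrak c$ lies in $\mathfrak b\subset\mathfrak a$. ∎

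**Corollary 4.6.** *Suppose $A$ has a nonzero ideal that contains no nonzero $U$-stable ideal. This is so, for instance, if $A$ has no proper nonzero stable ideals but is not simple. Then $\mathrm{Frac}\,A$ either contains the quantized big cell of a proper flag variety or has a quantum moment map from a twisted RE algebra.* ∎

## 5. Applications: equivariant quantization of varieties.

Let $X$ be an irreducible complex variety. An *equivariant quantization* of $X$ is an $h$-adically complete, torsion-free $\mathbb C[[h]]$-algebra $\mathcal Q$, with $\mathcal Q/h\mathcal Q=\mathbb C(X)$, which is a module algebra over $U_h(\mathfrak g)$. Any equivariant star product given by differential operators extends to rational functions and gives an example. Here $q=e^h$ and $K_i=e^{hH_i}$, where the $H_i$ act by derivations.

The algebra $Q=\mathcal Q[h^{-1}]$ is a division algebra over $k=\mathbb C((h))$, so Theorem 4.1 applies to it.

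### 5.1. The generators are inner.

Let $\pi$ be a Poisson bivector on $\mathbb C(X)$, and define $\pi^\sharp$ by $\langle\beta,\pi^\sharp\alpha\rangle=\pi(\alpha,\beta)$. Let $H$ be a vector field with $L_H\pi=0$, and put $\Phi(x)=\pi^\sharp dx-xH$. Direct computation gives
$$(L_{\pi^\sharp\eta}\pi)(\alpha,\beta)=d\eta(\pi^\sharp\alpha,\pi^\sharp\beta),\qquad L_{\Phi(x)}\pi=H\wedge\Phi(x),\qquad[H,\Phi(x)]=\Phi(Hx).\tag{5.1}$$
It suffices to check the first identity for $\eta=a\,db$.

**Lemma 5.1.** *Let $\delta$ be a vector field with $L_\delta\pi=H\wedge\delta$ and $[H,\delta]-\ell\delta=\Phi(w)$, where $\ell\in\mathbb C^\times$ and $w\in\mathbb C(X)$. Then $\delta=\Phi(x)$ for some $x\in\mathbb C(X)$ with $Hx-\ell x=w$.*

*Proof.* Put $\mathcal C=\ker\pi^\sharp$ and $\mathcal T=\mathrm{im}\,\pi^\sharp$. These are finite dimensional spaces over $\mathbb C(X)$, and $\mathcal T=\mathcal C^\perp$. Any Lie derivative of $\pi$ vanishes on $\mathcal C\times\mathcal C$. Hence so does $H\wedge\delta$.

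Suppose $H\notin\mathcal T$. Then $\delta+xH\in\mathcal T$ for some $x$, so $\delta'=\delta-\Phi(x)\in\mathcal T$. By (5.1), $H\wedge\delta'=L_{\delta'}\pi$, and this bivector vanishes as soon as one argument lies in $\mathcal C$. Take this argument to be some $\alpha\in\mathcal C$ with $\langle\alpha,H\rangle\ne0$. We get $\delta'=0$.

Suppose $H=\pi^\sharp\theta$. By (5.1), $d\theta$ vanishes on $\mathcal T\times\mathcal T$. Put $g=\langle\theta,\delta\rangle$. Since $\langle\theta,H\rangle=0$,
$$[\delta,H]=(L_\delta\pi)^\sharp\theta+\pi^\sharp L_\delta\theta=\Phi(g)+\pi^\sharp\iota_\delta d\theta .$$
So $\ell\delta=[H,\delta]-\Phi(w)$ lies in $\mathcal T$. It follows that $\iota_\delta d\theta\in\mathcal C$, and therefore $\ell\delta=-\Phi(g+w)$.

In both cases $\delta=\Phi(x)$ for some $x$. The element $w'=w-Hx+\ell x$ satisfies $\Phi(w')=0$. Applying this vector field to $w'$ gives $Hw'=0$. Replacing $x$ by $x-w'/\ell$ finishes the proof. ∎

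**Proposition 5.2.** *In any equivariant quantization $I^+=I^-=I$, and $x_i,y_i,u_{ij}\in\mathcal Q$.*

*Proof.* Let $\pi$ be the bracket $h^{-1}[a,b]\bmod h$. Put $H=H_i$, $\sigma=K_i$ and $\delta_x=h^{-1}\mathrm{ad}_\sigma(x)$. Then $\delta_x\equiv\Phi(x)$ modulo $h$, and $[H,\delta_x]=\delta_{Hx}$.

Any $\sigma$-derivation $\delta$ of $\mathcal Q$ satisfies
$$\delta[a,b]=[\delta a,b]+[a,\delta b]+(\sigma a-a)\,\delta b-(\sigma b-b)\,\delta a .$$
So its reduction modulo $h$ satisfies $L_\delta\pi=H\wedge\delta$.

Suppose $[H,\delta]-\ell\delta=\delta_w$ with $\ell\in\mathbb C^\times$ and $w\in\mathcal Q$. By Lemma 5.1 we can write
$$\delta=\delta_{x_0}+h\delta',\qquad w=Hx_0-\ell x_0+hw'.$$
Then $\delta'$ is a $\sigma$-derivation with $[H,\delta']-\ell\delta'=\delta_{w'}$. Iterating, we obtain $x=\sum h^nx_n\in\mathcal Q$ with $\delta=\delta_x$ and $Hx-\ell x=w$.

Apply this to $\delta=h^{-1}e_i$ and $\delta=h^{-1}f_i$, with $w=0$ and $\ell=\pm2d_i$. This produces $x_i,y_i\in\mathcal Q$. The left side of (3.3) is divisible by $h$, so $u_{ij}\in\mathcal Q$. ∎

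### 5.2. Moment maps and flag varieties.

Let $V$ be the $\mathbb C[[h]]$-form of an integrable highest weight module. Its reduction modulo $h$ is the simple $\mathfrak g$-module $V(\lambda)$ [L, Ch. 33].

**Lemma 5.3.** *The matrix $\Theta$ has entries in $\mathcal Q$. If $\dim\mathfrak g<\infty$, so does $\Psi$, and their reductions modulo $h$ are given by $\mathbb C(X)$-points $n_-,n_+$ of $G$.*

*Proof.* Call an element *regular* if its coefficients lie in $\mathcal Q$. By (4.2),
$$[E_i\otimes1,\Theta_\nu]=c_i^{-1}\bigl(\Theta_{\nu-\alpha_i}(K_i^{-1}\otimes x_i)-(K_i\otimes x_i)\Theta_{\nu-\alpha_i}\bigr).$$
If $\Theta_{\nu-\alpha_i}$ is regular, so is the right side, because $\mathcal Q$ is commutative modulo $h$.

Let $\nu\ne0$ and let $w$ be a weight vector. We use induction on $\nu$ and on the depth of the weight of $w$. It shows that all $E_i\Theta_\nu w$ are regular. If $\Theta_\nu w$ had a pole, its leading coefficient would be a singular vector of $V(\lambda)\otimes\mathbb C(X)$ below the highest weight. There is no such vector. For $\Psi$, use (4.3) and lowest weights.

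By the hexagon identities, $(\Delta\otimes\mathrm{id})\Theta$ equals $\Theta_{23}\Theta_{13}$ up to factors $K_\nu$, which are $1$ modulo $h$. So $\Theta\bmod h$ is a tensor automorphism of the fiber functor of $G$ over $\mathbb C(X)$, that is, a point of $G$. The same applies to $\Psi$. ∎

**Theorem 5.4.** *Let $\mathcal Q$ be an equivariant quantization of $X$.*

*(a) If $\dim\mathfrak g=\infty$, the action is of type (H), and all $u_i$ are invertible in $\mathcal Q$.*

*(b) Let $\dim\mathfrak g<\infty$, and let the classical limit of the action come from an action of $G$ on $X$. Then at least one of the following holds.*

1. *There is a rational $G$-map $X\dashrightarrow G/P$ with $P\neq G$ parabolic.*
2. *The action is of type (H), and the solutions $\mathcal K$ of (2.5) are invertible matrices over $\mathcal Q$. Their classical limit is a rational map $\mu\colon X\dashrightarrow G_{\rm ad}$ with $\mu(gp)=g\,\mu(p)\,\tau(g)^{-1}$.*

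*Proof.* Let $S_0$ be the set of $i\in S$ with $u_i\notin h\mathcal Q$. These $u_i$ are units of $\mathcal Q$.

Suppose $S_0=I$. Then the action is of type (H). If $\dim\mathfrak g<\infty$, Lemma 5.3 shows that $\mathcal K$ is invertible over $\mathcal Q$. The map $\lambda\mapsto u_\lambda\bmod h$ is multiplicative, so $\mathsf u$ reduces to a point $t$ of the torus of $G_{\rm ad}$. Thus $\mathcal K$ reduces to $\mu=n_+t\,\tau(n_-)^{-1}$. This map is equivariant by (2.6).

Suppose $J=I\setminus S_0\ne\emptyset$. Let $\lambda$ be the sum of the fundamental weights $\omega_l$, $l\in J$. Let $v\in V$ be the highest weight vector, and put $s=\Theta(v\otimes1)$. This element has weight $\lambda$. By (4.1) and (4.2),
$$e_i\triangleright s=\bigl(q^{-(\alpha_i,\lambda)}-q^{(\alpha_i,\lambda)}\bigr)\,s\,x_i,\qquad f_j\triangleright s=q^{(\alpha_j,\lambda)}\sum_ic_i\,\Theta(F_iv\otimes u_{ij}).$$
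In the last sum, $F_iv=0$ if $i\in S_0$, and $u_{ij}\in h\mathcal Q$ otherwise. Divide the two formulas by $c_i$ and $c_j$ and reduce modulo $h$. We find that $\bar s=s\bmod h$ spans a $\mathfrak g$-stable line over $\mathbb C(X)$, and that the diagonal action of $\mathfrak n_-$ kills $\bar s$.

If $\dim\mathfrak g<\infty$, then $\bar s=n_-v$. So the line defines a rational map $X\dashrightarrow G/P_J\subset\mathbb P(V(\lambda))$. Its graph is stable under $\mathfrak g$, hence under the connected group $G$. This proves (b).

Let $\dim\mathfrak g=\infty$. There are infinitely many positive roots $\beta$ with $(\beta,\lambda)\neq0$, for example the multiples of an imaginary root with full support [Kac, Ch. 5]. For such $\beta$ and $\xi\in\mathfrak g_{-\beta}$, $\xi'\in\mathfrak g_\beta$, we have $\xi'\xi v=(\beta,\lambda)(\xi'|\xi)v$. So $\xi\mapsto\xi v$ is injective on $\mathfrak g_{-\beta}$.

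Choose $n>\dim X$ linearly independent root vectors $\xi_1,\dots,\xi_n$ from these spaces. The corresponding vector fields on $X$ satisfy a nontrivial linear relation with coefficients $a_r\in\mathbb C(X)$. Since $\mathfrak n_-$ kills $\bar s$ diagonally, $\sum_r(\xi_r\otimes a_r)\bar s=0$. But $\bar s=v+(\text{lower terms})$. The terms of least height in this sum therefore give a nontrivial relation among the vectors $\xi_rv$. This contradiction proves (a). ∎

**Remark 5.5.** Alternative (1) is impossible if the stabilizer of a generic point lies in no proper parabolic subgroup. It is also impossible for $X=G$ and $X=\mathfrak g$ with the adjoint action. For these, a rational $G$-map would send a dense subset of the maximal torus $T$, or of its Lie algebra, to a single point of the finite set $(G/P)^T$. That point would be fixed by the Weyl group, and no such point exists. In all these cases every equivariant quantization carries a solution of the twisted reflection equation.
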